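\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sample}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\err}{err}

\title[Regularity for NIP hypergraphs]{Regularity for NIP hypergraphs: arbitrary measures and the size of the exponent}
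\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the polynomial regularity lemma of Chernikov and Starchenko from generically stable measures to arbitrary Keisler measures, with the partition of each coordinate independent of the measures on the other coordinates. We also determine how the exponent grows with the VC-dimension $d$. For every arity $k\geq 3$, the optimal exponent for approximation by the boxes of a partition is $(2-o(1))2^d$. For regular partitions it lies between $(2-o(1))2^d$ and $4\cdot 2^d$, and it is at least $(3-o(1))2^d$ as $k,d\to\infty$. In particular, the previously stated exponent $4(k-1)d^2$ needs a stronger notion of VC-dimension.
\end{abstract}

\maketitle

\section{Introduction}

A bound on the VC-dimension improves Szemer\'edi's regularity lemma in two ways: the number of parts becomes polynomial, and most densities are close to $0$ or $1$. For graphs this is due to Alon, Fischer and Newman \cite{AFN} and to Lov\'asz and Szegedy \cite{LS}. We begin with the version for hypergraphs.

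Let $R\subseteq V_1\times\dots\times V_k$. A \emph{fiber} of $R$ in $V_i$ is a subset of $V_i$ obtained by fixing all the other coordinates, and $\CF_i(R)$ is the family of these fibers. As in \cite[Definition 2.3]{CS}, $R$ has \emph{VC-dimension at most $d$} if every $\CF_i(R)$ does. A \emph{partition} is a tuple $\vec\CP=(\CP_1,\dots,\CP_k)$ of finite partitions of the sets $V_i$. Its \emph{size} is $\max_i|\CP_i|$, and its \emph{boxes} are the sets $A_1\times\dots\times A_k$ with $A_i\in\CP_i$. Given a measure $\mu$ on the product, its \emph{error} is
\[
\err_\mu(R,\vec\CP)=\sum_{X\text{ a box of }\vec\CP}\min\{\mu(X\cap R),\mu(X\setminus R)\}.
\]
This is the least value of $\mu(R\triangle U)$ over the unions $U$ of boxes of $\vec\CP$. A box $X$ is \emph{exceptional} if its term in the sum is at least $\varepsilon\mu(X)$. The partition is \emph{$\varepsilon$-regular} (with $0$-$1$-densities) if the exceptional boxes have total measure at most $\varepsilon$. Thus
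\begin{equation}\label{eq:compare}
\err_\mu(R,\vec\CP)\leq\varepsilon^2\ \Longrightarrow\ \vec\CP\text{ is $\varepsilon$-regular}\ \Longrightarrow\ \err_\mu(R,\vec\CP)\leq2\varepsilon.
\end{equation}

\begin{fact}[{Chernikov and Starchenko \cite[Theorem 1.2(1)]{CS}}]\label{fact:CS}
Let $E(x_1,\dots,x_k)$ be definable in an NIP structure, and let $\mu_1,\dots,\mu_k$ be generically stable Keisler measures. Then $E$ has an $\varepsilon$-regular partition for $\mu_1\otimes\dots\otimes\mu_k$ of size at most $\varepsilon^{-c(E)}$. Its parts are Boolean combinations of fibers, whose number is bounded in terms of $E$ and $\varepsilon$.
\end{fact}

We ask whether the hypothesis on the measures is needed, and what the best exponent is. Let $a_k(d)$ be the infimum of all $a$ such that every finite $k$-ary relation of VC-dimension at most $d$, under any product probability measure, has partitions of error at most $\varepsilon$ and size $O_{k,d,a}(\varepsilon^{-a})$. Define $c_k(d)$ in the same way using $\varepsilon$-regular partitions. By \eqref{eq:compare},
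\[
a_k(d)\leq c_k(d)\leq 2a_k(d).
\]
Sections \ref{sec:decomp} and \ref{sec:reg} contain the upper bounds, and Section \ref{sec:lower} the lower bounds. Together they give the following.

\begin{thm}\label{thm:summary}
Let $k\geq2$, $d\geq1$ and $D=2^{d+1}-1$.
\begin{enumerate}
\item (Corollary \ref{cor:keisler}) Let $E(x_1,\dots,x_k)$ be definable in an NIP structure and have VC-dimension at most $d$. Let $\mu_1,\dots,\mu_k$ be \textbf{arbitrary} Keisler measures. There is a Keisler measure $\mu$ extending $\mu_1\times\dots\times\mu_k$ such that, for every $0<\varepsilon<1$, some definable partition of size $O_{k,d}(\varepsilon^{-D})$ has error at most $\varepsilon$. Hence there are definable $\varepsilon$-regular partitions of size $O_{k,d}(\varepsilon^{-2D})$. Moreover:
\begin{enumerate}
\item $\CP_i$ does not depend on the measures $\mu_j$ with $j\neq i$;
\item if the $\mu_i$ are global invariant measures, then $\mu$ can be their Morley product, taken in any order;
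\item if the $\mu_i$ are generically stable, then the parts can be chosen as in Fact \ref{fact:CS}.
\end{enumerate}
\item (Proposition \ref{prop:param}) For generically stable measures, error $\varepsilon$ is also attained by the atoms of $O_{k,d}(1/\varepsilon)$ fibers in each coordinate. This order in $\varepsilon$ is optimal.
\item (Theorem \ref{thm:approx}) The exponent $D$ is asymptotically optimal. For every $k\geq3$, as $d\to\infty$,
\[
\Bigl(1-O\Bigl(\frac{\log\log d}{\log d}\Bigr)\Bigr)2^{d+1}\leq a_k(d)\leq2^{d+1}-1.
\]
\item (Theorems \ref{thm:approx} and \ref{thm:three}) For $k\geq3$, as $d\to\infty$,
\[
\bigl(\max\{2,\,3-O(k^{-1/2})\}-o(1)\bigr)2^d\leq c_k(d)\leq4\cdot2^d-2.
\]
\end{enumerate}
\end{thm}

In \cite{CS}, arbitrary Keisler measures are allowed only in stable structures, where they are all generically stable. Part (1) shows that generic stability is needed only for the uniform definability of the parts, and Example \ref{ex:cuts} shows that this feature can fail without it. Part (2) replaces the number $O_{k,d}(\varepsilon^{-2(k-1)d})$ of parameters in \cite[Theorem 2.19]{CS} by a linear one. We do not determine the leading constant in (4).

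Part (3) also corrects \cite[Theorem 3.3]{CS}, which states that $c_k(d)\leq4(k-1)d^2$. With the definition of VC-dimension given there, this fails for every $k\geq3$ and all large $d$; Example \ref{ex:simple} is an elementary counterexample. The proof in \cite{CS} applies the Sauer--Shelah lemma to the dual of $\CF_i(R)$. That step is justified if $d$ bounds the VC-dimension for every splitting of the coordinates into two groups. Fact \ref{fact:CS} is unaffected.

\subsubsection*{Related work}
Fox, Pach and Suk \cite{FPS} used Haussler's packing lemma to find equitable $\varepsilon$-regular partitions of size $O(\varepsilon^{-2D-1})$ for finite hypergraphs of \emph{dual} VC-dimension $D$. For a finite hypergraph with given measures, the upper bounds in (3) and (4) follow from their argument and Assouad's inequality \cite{As}, and we do not claim them as new. The lower bound in \cite{FPS} has exponent $d/4$. Weaker notions of dimension are treated in \cite{CT,GSW}, and bounds in the stable case in \cite{CJ}.

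Our upper bound adapts the reweighting method of Chazelle and Welzl \cite{CW}. Our lower bound rests on a construction of large set systems without a Venn diagram, a problem studied in \cite{KLLW,DRS}; see Remark \ref{rem:venn}.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$. A \emph{field} on $V$ is a Boolean algebra of subsets of $V$, and a \emph{measure} is a finitely additive probability measure on a field.

\section{Partitions for a single measure}\label{sec:decomp}

In this section we partition one measure space so that all members of a given family, and all averages of its members, are close to step functions.

\subsection{Preliminaries}
A family $\CF$ of subsets of $V$ is \emph{$(c,D)$-bounded} if any $m\geq1$ of its members generate at most $cm^D$ atoms. Such a family has VC-dimension bounded in terms of $c$ and $D$: if it shatters $2^m$ points, then some $m$ members generate $2^m$ atoms. The \emph{dual} of $\CF$ consists of the sets $\{F\in\CF:x\in F\}$ for $x\in V$.

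\begin{fact}[\cite{As} and the Sauer--Shelah lemma]\label{fact:dual}
If $\CF$ has VC-dimension at most $d$, then its dual has VC-dimension at most $D=2^{d+1}-1$, and $\CF$ is $(2,D)$-bounded.
\end{fact}

\begin{fact}[{Haussler \cite{Ha}; see also \cite[Section 5.3]{Ma}}]\label{fact:haussler}
\leavevmode
\begin{enumerate}
\item Let $D\geq1$, and let $\mathcal H$ be a family of $\nu$-measurable sets with at most $cm^D$ traces on any $m\geq1$ points. For $0<\delta\leq1$, the family $\mathcal H$ is covered by at most $C_0\delta^{-D}$ closed balls of radius $\delta$, centered in $\mathcal H$, for the distance $\nu(H\triangle H')$. Here $C_0=C_0(c,D)\geq1$.
\item If a random vector $\xi$ takes its values in a subset of $\{0,1\}^n$ of VC-dimension at most $D$, then $\sum_{j}\EE\operatorname{Var}(\xi_j\mid\xi_l,\ l\neq j)\leq D$.
\end{enumerate}
\end{fact}

Item (1) is usually stated as a bound on separated subfamilies under a counting measure. The form above follows by passing to the atoms of a finite separated subfamily and repeating points.

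Let $\mu$ be a measure on a field $\CB$. As in \cite{CS}, a function is \emph{$\CB$-integrable} if it is a uniform limit of $\CB$-simple functions. For a finite partition $\CP\subseteq\CB$, let $g_\CP$ be the step function obtained by averaging $g$ over each part (and equal to $0$ on null parts). The map $g\mapsto g_\CP$ is a linear contraction for the $L^1(\mu)$-norm $\|\cdot\|$. In particular, $\|g-g_\CP\|\leq2\|g-h\|$ for every $h$ that is constant on the parts of $\CP$.

\subsection{Finite spaces}

\begin{lem}\label{lem:finite}
Let $\mu$ be a measure on all subsets of a finite set $V$, and let $\CF$ be $(c,D)$-bounded with $D>1$. For $0<\eta<1$ there is a partition $\CP$ of $V$ into $O_{c,D}(\eta^{-D})$ parts such that $\|\1_F-(\1_F)_\CP\|\leq\eta$ for every $F\in\CF$.
\end{lem}

\begin{proof}
For an integer $K\geq2$ we construct at most $K+1$ parts for which all these norms are $O_{c,D}(K^{-1/D})$. By Fact \ref{fact:haussler}(1) and the Sauer--Shelah lemma, there is $\CF_0\subseteq\CF$ of size $K^{O(1)}$ containing a set within distance $1/K$ of each member of $\CF$. It suffices to treat $\CF_0$.

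Make every point of measure at least $1/K$ a part by itself. From the other points we remove parts $A$ with $1/K\leq\mu(A)<2/K$, one at a time. For such a part and $F\in\CF_0$, put $p=\mu(A\cap F)/\mu(A)$ and
\[
\ell_F(A)=K\int_A|\1_F-p|\,d\mu=2K\mu(A)p(1-p)\in[0,1].
\]
Give $F$ the weight $\prod_A(1+\ell_F(A))$, where $A$ runs over the parts removed in this way so far. Let $\nu$ be the probability measure on $\CF_0$ proportional to these weights.

Let $\rho$ be the measure of the remaining points. If $\rho K<C_0$, make them the last part. Otherwise set $\delta=(C_0/(\rho K))^{1/D}$. By Fact \ref{fact:haussler}(1) for the dual of $\CF_0$, the set $V$ is covered by at most $\rho K$ balls of radius $\delta$ for the distance
\[
\operatorname{dist}(x,x')=\nu\{F:\1_F(x)\neq\1_F(x')\}.
\]
The remaining points in one of these balls have measure at least $1/K$, and we choose $A$ among them. Since $2p(1-p)$ is the probability that $F$ separates two independent random points of $A$, the $\nu$-average of $\ell_F(A)$ is at most $4\delta$. So the total weight is multiplied by at most $1+4\delta$.

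There are at most $K$ such steps, and $\rho K\geq j$ at the $j$th step from the end. Hence the values of $\delta$ sum to $O(\sum_{j\leq K}j^{-1/D})=O(K^{1-1/D})$. As $2^s\leq1+s$ on $[0,1]$, comparing the final weight of $F$ with the total weight gives
\[
\sum_A\ell_F(A)\leq\log_2|\CF_0|+O(K^{1-1/D})=O(K^{1-1/D}).
\]
Divide by $K$. The heavy singletons contribute nothing to the norm, and the last part contributes at most $C_0/K$.
\end{proof}

\subsection{Arbitrary measures}
Let $\widehat\CF$ be the set of functions $g:V\to[0,1]$ whose restriction to each finite $B\subseteq V$ is a convex combination of the functions $\1_F|_B$ with $F\in\CF$. A subfield $\CA\subseteq\CB$ is \emph{dense} for $\mu$ if $\inf_{A\in\CA}\mu(A\triangle B)=0$ for every $B\in\CB$.

\begin{prop}\label{prop:single}
Let $\mu$ be a measure on a field $\CB$ on $V$, let $\CA\subseteq\CB$ be a dense subfield, and let $\CF$ be $(c,D)$-bounded with $D>1$. For $0<\eta<1$ there is a partition $\CP\subseteq\CA$ with $O_{c,D}(\eta^{-D})$ parts such that $\|g-g_\CP\|\leq\eta$ for every $\CB$-integrable $g\in\widehat\CF$.
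\end{prop}

\begin{proof}
Put $\gamma=\eta/16$, and let $K$ be the bound of Lemma \ref{lem:finite} for $\gamma$. First consider finitely many integrable $g_1,\dots,g_n\in\widehat\CF$. Partition $V$ into finitely many nonempty sets of $\CB$ on which every $g_j$ varies by at most $\gamma$. Choose a point in each set and give it the measure of that set. Apply Lemma \ref{lem:finite} to this finite space and pull the partition back to $V$. By convexity of the norm, every $g_j$ is within $2\gamma$ of a $[0,1]$-valued step function on the resulting partition, which has at most $K$ parts.

If $n>\lceil1/\gamma\rceil^K$, two of these step functions differ by at most $\gamma$ everywhere, so two of the $g_j$ are within $5\gamma$. We may therefore take $g_1,\dots,g_n$ to be a maximal family of integrable members of $\widehat\CF$ with pairwise distances greater than $5\gamma$. Then every integrable $g\in\widehat\CF$ is within $7\gamma$ of a $[0,1]$-valued step function on the corresponding partition. By density, changing that partition on a set of measure at most $\gamma$ gives a partition $\CP\subseteq\CA$. Thus $\|g-g_\CP\|\leq2\cdot8\gamma=\eta$.
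\end{proof}

\section{Regularity lemma for arbitrary measures}\label{sec:reg}

\subsection{Iterated integrals}
We assume only that the densities of $R$ can be defined by integrating in one fixed order. The Fubini property may fail.

\begin{defn}\label{def:iterable}
For $i\in[k]$, let $\mu_i$ be a measure on a field $\CB_i$ on $V_i$, with a dense subfield $\CA_i$. A relation $R\subseteq V_1\times\dots\times V_k$ is \emph{iterable} if, successively for $i=1,\dots,k$, the function
\[
x_i\mapsto\int_{A_{i-1}}\dots\int_{A_1}\1_R(x_1,\dots,x_k)\,d\mu_1\dots d\mu_{i-1}
\]
is $\CB_i$-integrable for all $A_j\in\CA_j$ ($j<i$) and all $x_{i+1},\dots,x_k$. For $X=A_1\times\dots\times A_k$ with $A_i\in\CA_i$ we then put
\[
\mu(X)=\prod_i\mu_i(A_i),\qquad \mu(X\cap R)=\int_{A_k}\dots\int_{A_1}\1_R\,d\mu_1\dots d\mu_k,
\]
and $\mu(X\setminus R)=\mu(X)-\mu(X\cap R)$.
\end{defn}

\begin{thm}\label{thm:main}
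In this setting, let $\CF_i$ be a $(c,D)$-bounded family on $V_i$ for each $i$, where $D>1$, and let $0<\varepsilon<1$. There are partitions $\CP_i\subseteq\CA_i$ with $O_{c,D}((k/\varepsilon)^D)$ parts such that $\err_\mu(R,\vec\CP)\leq\varepsilon$ for every iterable $R$ satisfying $\CF_i(R)\subseteq\CF_i$ for all $i$. The partition $\CP_i$ depends only on $\CF_i,\CA_i,\CB_i,\mu_i$ and $\varepsilon/k$.
\end{thm}

\begin{proof}
Take $\CP_i$ from Proposition \ref{prop:single} with $\eta=\varepsilon/k$. Null parts contribute nothing to the error, and we omit them. For parts $A_1,\dots,A_i$, let $f_{A_1,\dots,A_i}(x_{i+1},\dots,x_k)$ be the result of averaging $\1_R$ over $A_1$, then over $A_2$, and so on up to $A_i$. Put $\tau(s)=\min\{s,1-s\}$ and
\[
e_i=\sum_{A_1,\dots,A_i}\mu_1(A_1)\cdots\mu_i(A_i)\,\tau(f_{A_1,\dots,A_i}),
\]
a function of $x_{i+1},\dots,x_k$. Then $e_0=0$ and $e_k=\err_\mu(R,\vec\CP)$.

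Fix $A_1,\dots,A_{i-1}$ and $x_{i+1},\dots,x_k$, and let $g(x_i)=f_{A_1,\dots,A_{i-1}}(x_i,\dots,x_k)$. This function is integrable. For finite $B\subseteq V_i$, the vector $g|_B$ is an iterated average of vectors $\1_F|_B$ with $F\in\CF_i$. It satisfies every affine inequality that all those vectors satisfy, so it lies in their convex hull. Hence $g\in\widehat{\CF_i}$. Since $\tau$ is $1$-Lipschitz,
\[
\sum_{A_i}\mu_i(A_i)\,\tau(f_{A_1,\dots,A_i})=\int\tau(g_{\CP_i})\,d\mu_i\leq\int\tau(g)\,d\mu_i+\eta.
\]
Multiplying by $\mu_1(A_1)\cdots\mu_{i-1}(A_{i-1})$ and summing gives $e_i\leq\int e_{i-1}\,d\mu_i+\eta$. By induction $e_i\leq i\eta$ everywhere, and so $e_k\leq\varepsilon$.
\end{proof}

\subsection{Keisler measures}
A Keisler measure is a measure on the field of definable sets. In an NIP structure, a generically stable measure can be approximated by finitely supported measures, uniformly on each uniformly definable family. We also use the following two facts.

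\begin{fact}[Plachky \cite{Pl}]\label{fact:plachky}
A measure on a field $\CA$ on $V$ has an extension to all subsets of $V$ for which $\CA$ is dense. Indeed, any extreme point of the compact convex set of extensions has this property.
\end{fact}

\begin{fact}[{\cite{HP}; see \cite[Section 7.4]{Si}}]\label{fact:HP}
In an NIP theory, let $\mu$ be a global measure invariant over a small model $N$. For every formula $\varphi(x,y)$ over $N$, the value $\mu(\varphi(x,b))$ is a Borel function of $\operatorname{tp}(b/N)$. The Morley product $\mu\otimes\nu$ is defined by integrating such functions against $\nu$, and it is invariant if $\nu$ is.
\end{fact}

\begin{cor}\label{cor:keisler}
Let $\CM$ be NIP and let $\mathcal E$ be a set of instances of a formula $\theta(x_1,\dots,x_k;z)$. Suppose that each $\CF_i=\bigcup_{E\in\mathcal E}\CF_i(E)$ has VC-dimension at most $d$ and is $(c,D)$-bounded, with $d\geq1$ and $D>1$. Let $\mu_i$ be any Keisler measure on $M^{|x_i|}$.
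\begin{enumerate}
\item There is a Keisler measure $\mu$ extending $\mu_1\times\dots\times\mu_k$ such that, for every $0<\varepsilon<1$, one definable partition of size $O_{c,D}((k/\varepsilon)^D)$ has error at most $\varepsilon$ for all $E\in\mathcal E$.
\item If $\CM$ is a monster model and the $\mu_i$ are invariant, we can take $\mu=\mu_1\otimes\dots\otimes\mu_k$. The same partition works for every order of the factors.
\item If the $\mu_i$ are generically stable, we can take $\mu=\mu_1\otimes\dots\otimes\mu_k$, with the parts of $\CP_i$ being Boolean combinations of $O_d((k/\varepsilon)^d)$ members of $\CF_i$.
\end{enumerate}
In each case $\CP_i$ is chosen using only $\CF_i$, $\mu_i$ and $\varepsilon/k$.
\end{cor}

\begin{proof}
Let $\CA_i$ be the field of definable sets.

(1) Extend each $\mu_i$ to the field $\CB_i$ of all subsets by Fact \ref{fact:plachky}. All bounded functions are now integrable. So every relation is iterable, and the iterated integral defines a Keisler measure $\mu$ extending the product. Apply Theorem \ref{thm:main}.

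(2) Let $\CB_i$ consist of the sets $\{b:\operatorname{tp}(b/N)\in Z\}$, where $N$ is a small model and $Z\subseteq S_{x_i}(N)$ is Borel. The regular Borel measures induced by $\mu_i$ on these type spaces are compatible with restriction, so they define a measure on $\CB_i$. By regularity, $\CA_i$ is dense. By Fact \ref{fact:HP}, applied to $\mu_1\otimes\dots\otimes\mu_{i-1}$ for each $i$, every definable relation is iterable and the iterated integral is the Morley product. Apply Theorem \ref{thm:main}, whose partitions do not depend on the order of the coordinates.

(3) Put $\eta=\varepsilon/k$. By Fact \ref{fact:haussler}(1), there are $O_d(\eta^{-d})$ members of $\CF_i$ such that every member is within $\eta/4$ of one of them. Apply Lemma \ref{lem:finite}, with $\eta/2$, to weighted representatives of their atoms. This gives a partition $\CP_i$ into unions of atoms with $\|\1_F-(\1_F)_{\CP_i}\|\leq\eta$ for all $F\in\CF_i$. The same inequality holds for uniform limits of convex combinations of the $\1_F$. Each function $g$ in the proof of Theorem \ref{thm:main} is such a limit, as one sees by replacing $\mu_1,\dots,\mu_{i-1}$ in turn by finitely supported approximations. So that proof applies.
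\end{proof}

By Fact \ref{fact:dual}, this proves Theorem \ref{thm:summary}(1). For general measures, the defining formulas cannot be fixed in advance.

\begin{sample}\label{ex:cuts}
Expand $(\mathbb Q,<)$ by the predicates $P_n=\{x:x<n+\sqrt2\}$ for $n\in\mathbb N$. This structure is weakly o-minimal, hence NIP. Fix $n$, and let $\mu_1=\mu_2$ be the average of the two types at the cut $n+\sqrt2$, one containing $P_n$ and one containing its negation. Every extension of $\mu_1\times\mu_2$ gives $x_1<x_2$ a measure in $[1/4,3/4]$. By quantifier elimination in the reduct without $P_n$, no formula omitting $P_n$ separates the two types. A partition defined by such formulas has a box of measure $1$, so it is not $\frac14$-regular. Any fixed formula omits some $P_n$.
\end{sample}

\subsection{The number of parameters}
Following \cite{CS}, a measure $\mu_i$ is \emph{finitely approximated on $R$} if, for every $m$, it can be approximated by finitely supported measures uniformly on the Boolean combinations of $m$ members of $\CF_i(R)$. This holds for generically stable measures and definable $R$.

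\begin{prop}\label{prop:param}
Let $R$ have VC-dimension at most $d$, and let each $\mu_i$ be finitely approximated on $R$. Put $D=2^{d+1}-1$ and $m=\lceil4kD/\varepsilon\rceil$. One can choose $m$ fibers in each coordinate so that the partition into their atoms has error at most $\varepsilon$.
\end{prop}

\begin{proof}
Choose finitely supported $\nu_i$ within $\gamma=\varepsilon2^{-mk}/(2k)$ of $\mu_i$ on all Boolean combinations of $m+1$ fibers, and let $\nu$ be their product. Suppose the sides of a box $X$ are Boolean combinations of $m$ fibers. Replace $\mu_1$ by $\nu_1$ in the iterated integral, move the finite sum outside, and continue with $\mu_2,\dots,\mu_k$. This changes each of $\mu(X\cap R)$ and $\mu(X\setminus R)$ by at most $k\gamma$. Our partition will have at most $2^{mk}$ boxes, so it suffices to obtain error $\varepsilon/2$ for $\nu$.

Fix $i$. Choose $m+1$ parameters independently from $\prod_{j\neq i}\nu_j$, and consider the vector recording which of their fibers contain a $\nu_i$-random point. Apply Facts \ref{fact:dual} and \ref{fact:haussler}(2) to this vector, and use the symmetry between the parameters. For some choice of the first $m$ parameters we get
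\[
\|\1_R-T_i\1_R\|_{L^1(\nu)}\leq\frac{2D}{m+1}\leq\frac{\varepsilon}{2k},
\]
where $T_i$ averages the $i$th coordinate over the atoms of these $m$ fibers. Since the $T_i$ are contractions, $\err_\nu(R,\vec\CP)\leq\|\1_R-T_1\cdots T_k\1_R\|_{L^1(\nu)}\leq\varepsilon/2$.
\end{proof}

For equality on $[n]$, any $n/2$ fibers leave at least $n/2$ points in one atom, and the error is then at least $(n/2-1)/n^2$. So $\Omega(1/\varepsilon)$ fibers are necessary.

\section{Lower bounds on the exponent}\label{sec:lower}

All measures in this section are uniform measures on finite sets. Adding one-point coordinates shows that $a_k(d)$ and $c_k(d)$ are nondecreasing in $k$.

\subsection{From words to ternary relations}

\begin{lem}\label{lem:ternary}
Let $d\geq1$ and $V\subseteq[n]^t$. Suppose that $\emptyset$ and the sets $\{x\in V:x_j=v\}$ form a family of VC-dimension at most $d$. Define $R\subseteq V\times([t]\times[n])\times[t]$ by
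\[
R(x,(j,v),j')\iff j=j'\text{ and }x_j=v.
\]
Then $R$ has VC-dimension at most $d$, and every partition of error at most $1/(2t^2n)$ has $|\CP_1|\geq|V|/2$.
\end{lem}

\begin{proof}
The fibers in the first coordinate belong to the given family, and all other fibers have at most one element. Let $U$ be a union of boxes of $\vec\CP$. For $x\in V$, the slices $R^x,U^x\subseteq([t]\times[n])\times[t]$ are subsets of a set of size $t^2n$. The sets $R^x$ are distinct, whereas $U^x$ depends only on the part containing $x$. So $R^x=U^x$ for at most $|\CP_1|$ values of $x$, and $\mu(R\triangle U)\geq(1-|\CP_1|/|V|)/(t^2n)$.
\end{proof}

\begin{sample}\label{ex:simple}
Take $t=2^d-1$ and $V=[n]^t$. Each point lies in only $t$ sets of the family, while a point of a shattered $(d+1)$-set would lie in at least $2^d$. Hence $a_k(d)\geq2^d-1$ for all $k\geq3$. For $k=3$ and $d=10$ this gives $1023$, whereas $4(k-1)d^2=800$.
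\end{sample}

\subsection{The exponent for approximation by boxes}
We now almost double the length of the words, at the price of keeping only some of them. We keep the words that are cliques in a random hypergraph of much lower uniformity, a familiar device in extremal hypergraph theory. For the rest of the paper $d$ is large, and
\[
r=d+1,\qquad w=\lfloor\log_2r\rfloor,\qquad t=\Bigl\lfloor\Bigl(1-\frac{\ln w}{w}\Bigr)2^r\Bigr\rfloor,\qquad\lambda=\frac{2^{r+3}}{w}.
\]

\begin{lem}\label{lem:clique}
Let $n$ be large in terms of $r$. Let $\Omega$ be a nonempty finite set with functions $h_1,\dots,h_t:\Omega\to[n]$. There is $V\subseteq\Omega$ with $|V|\geq\frac12n^{-\lambda}|\Omega|$ such that the level sets $h_j^{-1}(v)$ have fewer than $(1-\frac1{10w})2^r$ distinct traces on every $r$-element subset of $V$.
\end{lem}

\begin{proof}
Call a family $\CS$ of subsets of $[r]$ \emph{large} if $|\CS|\geq(1-\frac1{10w})2^r$. Choose $w$ subsets of $[r]$ independently and uniformly. They have a common element with probability $1-(1-2^{-w})^r\geq1-1/e$. One of them lies outside a given large $\CS$ with probability at most $1/10$, and two coincide with probability at most $w^22^{-r}$. Hence every large $\CS$ has at least
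\[
M=\frac{2^{rw}}{2\,w!}
\]
subfamilies of size $w$ with a common element. On the other hand,
\[
b:=\binom tw\leq\Bigl(1-\frac{\ln w}w\Bigr)^w\frac{2^{rw}}{w!}\leq\frac{2M}w\leq\frac M2.
\]

Make each $w$-element subset of $[t]\times[n]$ an edge, independently with probability $p=n^{-2^{r+2}/M}$. Let $V$ consist of those $x\in\Omega$ for which $\{(j,h_j(x)):j\in[t]\}$ is a clique. Each $x$ belongs to $V$ with probability $p^b\geq n^{-\lambda}$.

An \emph{obstruction} is an injection from a large family $\CS$ to $[t]\times[n]$ that maps every $w$-element subfamily with a common element onto an edge. There are at most $(tn+1)^{2^r}$ candidates. Conditionally on $x\in V$, each candidate still requires at least $M-b\geq M/2$ further edges. So the conditional probability that an obstruction exists is at most
\[
(tn+1)^{2^r}p^{M/2}=(tn+1)^{2^r}n^{-2^{r+1}}\leq\tfrac12.
\]
Summing over $x$ gives $\EE\bigl[|V|\cdot\1_{\text{no obstruction}}\bigr]\geq\frac12n^{-\lambda}|\Omega|$. Fix an outcome with no obstruction and with $|V|$ at least this large.

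Suppose the traces on $x^1,\dots,x^r\in V$ form a large family $\CS$. Map each $S\in\CS$ to a pair $(j,v)$ with $S=\{i:h_j(x^i)=v\}$. This map is injective. If $w$ members of $\CS$ contain $i$, their images lie in the clique of $x^i$ and so form an edge. Thus the map is an obstruction, a contradiction.
\end{proof}

\begin{thm}\label{thm:approx}
For $k\geq3$ and large $d$ we have $t-\lambda\leq a_k(d)\leq2^{d+1}-1$, where
\[
t-\lambda=\Bigl(1-O\Bigl(\frac{\log\log d}{\log d}\Bigr)\Bigr)2^{d+1}.
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{thm:main} and Fact \ref{fact:dual}. For the lower bound, put $n=\lfloor1/(2t^2\varepsilon)\rfloor$ and apply Lemma \ref{lem:clique} to the coordinate functions on $\Omega=[n]^t$. More than $2^r/(10w)>1$ traces are missing on each $r$-subset of $V$, so no such subset is shattered even after $\emptyset$ is added. By Lemma \ref{lem:ternary}, error $\varepsilon$ requires at least $\frac14n^{t-\lambda}$ parts.
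\end{proof}

\begin{rem}\label{rem:venn}
The graphs of the words in this proof form a family of $\Omega(n^{t-\lambda})$ sets on $tn$ points, in which no $r$ sets have all $2^r$ regions of their Venn diagram nonempty. So the exponent $2^r-1$, given for this extremal problem by the Sauer--Shelah lemma, is asymptotically correct. The standard construction, by sets of size less than $2^{r-1}$, has exponent only $2^{r-1}-1$. For $r=3$ that smaller exponent is the right one \cite{KLLW}. Hence families of VC-dimension $2$ are $(c,3)$-bounded for an absolute constant $c$, and Theorem \ref{thm:main} and Example \ref{ex:simple} give $a_k(2)=3$ for all $k\geq3$.
\end{rem}

\subsection{The exponent for regular partitions}
For large arity, regularity costs strictly more than approximation. We use a construction with two layers. A partition of small error must nearly determine a codeword attached to each vertex. Doing so raises the density of a second, sparser relation above $\varepsilon$ on some boxes, and this forces further splitting.

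The first layer is the usual random code of list decoding. Put $a=\lfloor(\frac12-\frac3r)2^r\rfloor$ and $L=2a+1$. The \emph{coincidence number} of $e$ words is the sum, over all positions, of $e$ minus the number of distinct letters in that position.

\begin{lem}\label{lem:code}
For large $q$ there is a set $\CC$ of $q^a$ words in $\ZZ_q^{t+L}$ such that any $e\leq r$ distinct words of $\CC$ have coincidence number at most $ea$.
\end{lem}

\begin{proof}
Choose $q^a$ words independently and uniformly. The number of equality patterns for $e$ words depends only on $r$, and a pattern with coincidence number $s$ has probability at most $q^{-s}$. So the expected number of violations is $O_r(\sum_{e\leq r}q^{ea}q^{-ea-1})=o(1)$. The case $e=2$ also makes the words distinct.
\end{proof}

In particular, two words of $\CC$ differ in one of the last $L$ positions. Write the elements of $\Omega=\CC\times[q]^t$ as $x=(u,g)$. Apply Lemma \ref{lem:clique} with $n=q^2$ and $h_j(x)=(u_j,g_j)$ to obtain $V\subseteq\Omega$ with
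\begin{equation}\label{eq:sizeV}
|V|\geq\tfrac12q^{a+t-2\lambda}.
\end{equation}

\begin{lem}\label{lem:twolayer}
The family consisting of $\emptyset$, $V$, and the level sets in $V$ of the functions $u_l$ $(l\leq t+L)$ and $h_j$ $(j\leq t)$ has VC-dimension at most $d$.
\end{lem}

\begin{proof}
Suppose that it shatters an $r$-set $Y$. Let $I\subseteq Y$ contain one element for each codeword occurring in $Y$, and put $e=|I|$. More than $2^r/(10w)$ subsets of $Y$ are not traces of level sets of the $h_j$. Membership in each of them depends only on the codeword. So $2^e\geq2^r/(10w)$, and $e\geq r/2$.

For each nonempty proper $S\subseteq Y$, choose a level set with trace $S$. Let $\mathcal T_l$ consist of those $S$ whose chosen level set belongs to $u_l$ or to $h_l$. The sets in $\mathcal T_l$ can be nested when $l\leq t$, so we distinguish the subfamily needed below: the one in which level sets of $u_l$ occur \emph{only for $l>t$}. The assertion of the lemma is to be read for this subfamily, that is, with $t<l\leq t+L$. The members of each $\mathcal T_l$ are then pairwise disjoint, and $u_l$ is constant on each of them. Hence the codewords of $I$ have coincidence number at least
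\[
\sum_{\emptyset\neq S\subsetneq Y}(|S\cap I|-1)\geq2^r\Bigl(\frac e2-1\Bigr)-e.
\]
By Lemma \ref{lem:code}, $a\geq2^r(\frac12-\frac1e)-1\geq2^r(\frac12-\frac2r)-1$. This contradicts the choice of $a$.
\end{proof}

The second layer uses a random function, as in the standard probabilistic construction of extractors for independent sources. We prune it so that its fibers stay small.

\begin{lem}\label{lem:extractor}
Fix $m\geq2$, let $q$ be large, and put $Q=20mq$. There is a partial function $\phi$ from $[q]^m$ to $[Q]$, injective on every axis-parallel line, with the following property. Suppose the law of $g\in[q]^m$ is a mixture of uniform distributions on sets $B_1\times\dots\times B_m$ of size at least $q^2$. Then $\Pr(\phi(g)=v)\geq1/(4Q)$ for at least $Q/10$ values $v$.
\end{lem}

\begin{proof}
Choose a uniformly random function $[q]^m\to[Q]$. Leave $\phi$ undefined at each point that shares its value with another point on an axis-parallel line.

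Fix a product set $B$ with $|B|\geq q^2$, and $T\subseteq[Q]$ with $|T|\leq Q/10$. Reveal the values outside $B$, and then those in $B$ one by one. For a fixed direction, each point of $B$ repeats a value already seen on its line with conditional probability at most $1/(20m)$. By the Azuma--Hoeffding inequality, the following hold except with probability $\exp(-\Omega_m(|B|))$: each direction has at most $|B|/(8m)$ repetitions, and at most $|B|/4$ points of $B$ receive a value in $T$.

The number of points of $B$ left undefined is at most twice the total number of repetitions, so at most $|B|/4$. Thus $\phi$ is defined and outside $T$ on at least half of $B$. There are at most $2^{mq+Q}$ pairs $(B,T)$, so some $\phi$ has this property for all of them.

If the set $T$ of values of probability at least $1/(4Q)$ had size at most $Q/10$, the other values would have total probability both at least $1/2$ and at most $1/4$.
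\end{proof}

\begin{thm}\label{thm:three}
Let $1/\gamma\geq2$ be an integer, and let $k\geq2\gamma^{-2}+3$. For large $d$,
\[
c_k(d)\geq a+t-2\lambda-6\gamma t=(3-12\gamma-o(1))2^d.
\]
\end{thm}

\begin{proof}
Put $m=2\gamma^{-2}$; we may assume that $k=m+3$. Take $V$ and $\phi$ as above, and let $\Lambda=[t]\cup([m]\times\{t+1,\dots,t+L\})$. The vertex sets are
\[
V_1=\dots=V_m=V,\qquad V_{m+1}=\ZZ_q,
\]
\[
V_{m+2}=\Lambda\times\ZZ_q\times[Q],\qquad V_{m+3}=\Lambda\cup\{*\}.
\]
A tuple $(x^1,\dots,x^m,y,(\alpha,z,v),\beta)$, where $x^i=(u^i,g^i)$, belongs to $R$ if one of the following holds:
\begin{enumerate}[(a)]
\item $\beta=*$ and $z=y$;
\item $\beta=\alpha=(i,l)$ and $z=u^i_l$;
\item $\beta=\alpha=j\in[t]$, $z=y+\sum_iu^i_j$ and $v=\phi(g^1_j,\dots,g^m_j)$.
\end{enumerate}
Since $\phi$ is injective on lines, each fiber in $V_1,\dots,V_m$ is $\emptyset$, $V$, a level set of some $u_l$ with $l>t$, or a level set of some $h_j$. These are the sets treated in the proof of Lemma \ref{lem:twolayer}. The fibers in $V_{m+1}$ are pairwise nested or disjoint, as are those in $V_{m+2}$, and the fibers in $V_{m+3}$ have at most two elements. So $R$ has VC-dimension at most $d$.

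Let $\vec\CP$ be $\varepsilon$-regular for $\varepsilon=\theta/q$, where $\theta>0$ is a small constant and $q$ is large. All implied constants below depend only on $d$ and $\gamma$.

\medskip
\noindent\textbf{Step 1: parts nearly determine labels.}
The \emph{label} of $(u,g)$ is $u$, that of $y$ is $y$, and that of $(\alpha,z,v)$ is $z$. The \emph{slice} of a relation at a vertex is the set of tuples of other coordinates that complete it to a member of the relation. By (a) and (b), vertices with different labels in the same $V_i$, $i\leq m+2$, have $R$-slices at distance at least $\kappa/q$, where $\kappa=(|\Lambda|+1)^{-2}$.

By \eqref{eq:compare}, some union $U$ of boxes satisfies $\mu(R\triangle U)\leq2\theta/q$. Call a vertex \emph{close} if its $R$-slice and its $U$-slice are at distance less than $\kappa/(2q)$. Close vertices in the same part have the same label, and the other vertices have measure $O(\theta)$.

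Call a part \emph{good} if at least half of its vertices are close, and give it their label. A close vertex in a good part is \emph{typical}. Typical vertices have measure $1-O(\theta)$ in each $V_i$ with $i\leq m+2$. Write $A^\circ$ for the set of typical vertices in a part $A$.

\medskip
\noindent\textbf{Step 2: most coordinates nearly determine $g_j$.}
For $i\leq m$, $A\in\CP_i$ and $j\in[t]$, call $x\in A^\circ$ \emph{$j$-light} if at most $q^{-2\gamma}|A^\circ|$ vertices of $A^\circ$ share its value of $g_j$. We claim that, for each $j$, there are fewer than $2/\gamma$ indices $i$ for which the $j$-light vertices of $V_i$ have measure at least $\gamma$.

Suppose that $I\subseteq[m]$ is a set of $2/\gamma$ such indices. For $i\in I$, select the parts $A\in\CP_i$ in which the set $A^*$ of $j$-light vertices has relative size at least $\gamma/2$. For the other $i\leq m$, select all good parts and put $A^*=A^\circ$. In each coordinate the selected parts have total measure at least $\gamma/2$.

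Fix selected parts $A_1,\dots,A_m$, with labels $u^1,\dots,u^m$. For $i\in I$, each value of $g_j$ has probability at most $2q^{-2\gamma}/\gamma\leq1/\lceil q^\gamma\rceil$ on $A_i^*$. So its law is a mixture of uniform distributions on sets of size $\lceil q^\gamma\rceil$. Therefore Lemma \ref{lem:extractor} applies to $(g_j^1,\dots,g_j^m)$ on $\prod_iA_i^*$.

Let $f$ be obtained by averaging $\1_R$ over the parts in the first $m$ coordinates, and put $\psi=\min\{f,1-f,1/q\}$. Over $A_1\times\dots\times A_m$, consider the points whose last three coordinates are
\begin{equation}\label{eq:points}
y,\qquad\Bigl(j,\ y+\sum_iu^i_j,\ v\Bigr),\qquad j.
\end{equation}
For each $y$, we have $f\geq(\gamma/2)^m/(4Q)$ for at least $Q/10$ values of $v$, and $f>1/2$ for at most one. Only $O(\theta qQ)$ pairs $(y,v)$ make one of the first two vertices in \eqref{eq:points} atypical. For small $\theta$, at least $qQ/20$ pairs therefore give two typical vertices and satisfy $\psi=\Omega(1/q)$. The corresponding triples \eqref{eq:points} have total measure $\Omega(1/q)$.

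Let $W$ be the union of all boxes whose first $m+2$ sides are good and have labels satisfying $z=y+\sum_iu^i_j$. The points just counted lie in $W$. Summing over the selected $A_1,\dots,A_m$ gives
\[
\int_W\psi\,d\mu=\Omega(q^{-2}).
\]
The good parts of $V_{m+1}$ with a given label have total measure at most $2/q$, so $\mu(W)\leq2/q$. On a nonexceptional box $X$ we have $\int_X\psi\,d\mu\leq\min\{\mu(X\cap R),\mu(X\setminus R)\}\leq\varepsilon\mu(X)$. The exceptional boxes contribute at most $\varepsilon/q$ in total. Hence $\int_W\psi\,d\mu\leq3\theta q^{-2}$. This is a contradiction for small $\theta$, and the claim follows.

\medskip
\noindent\textbf{Step 3: counting parts.}
By Step 2, the measure of the $j$-light vertices of $V_i$, averaged over $i\in[m]$ and $j\in[t]$, is at most $\gamma+2/(\gamma m)=2\gamma$. By Markov's inequality, there is $i$ such that at least a third of the vertices of $V_i$ are typical and are $j$-light for at most $4\gamma t$ values of $j$.

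Within one part, all such vertices have the same codeword. There are at most $2^t$ choices for the set of light positions. There are at most $q$ choices of $g_j$ in a light position, and at most $q^{2\gamma}$ in any other position. So a part contains at most $2^tq^{6\gamma t}$ of these vertices. By \eqref{eq:sizeV},
\[
|\CP_i|=\Omega\bigl(q^{a+t-2\lambda-6\gamma t}\bigr).
\]
Since $q=\theta/\varepsilon$ can be arbitrarily large, the theorem follows.
\end{proof}

Taking $\gamma$ of order $k^{-1/2}$, and using $a_k(d)\leq c_k(d)\leq2a_k(d)$, we obtain Theorem \ref{thm:summary}(4). We do not know whether $c_k(d)\leq(3+o(1))2^d$ for all $k$.

\begin{thebibliography}{99}

\bibitem{AFN} N. Alon, E. Fischer and I. Newman, \emph{Efficient testing of bipartite graphs for forbidden induced subgraphs}, SIAM J. Comput. 37 (2007), 959--976.

\bibitem{As} P. Assouad, \emph{Densit\'e et dimension}, Ann. Inst. Fourier 33 (1983), 233--282.

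\bibitem{CW} B. Chazelle and E. Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. 4 (1989), 467--489.

\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Definable regularity lemmas for NIP hypergraphs}, Q. J. Math. 72 (2021); arXiv:1607.07701.

\bibitem{CT} A. Chernikov and H. Towsner, \emph{Hypergraph regularity and higher arity VC-dimension}, arXiv:2010.00726.

\bibitem{CJ} L. N. Coregliano and F. G. Jeronimo, \emph{Stable regularity lemmas: efficient algorithms and essentially tight Littlestone bounds}, arXiv:2609.25127.

\bibitem{DRS} A. D\v{z}avoronok, T. Reizin and J. \v{S}o\v{s}ovi\v{c}ka, \emph{Venn diagrams as forbidden hypergraph traces}, arXiv:2607.17355.

\bibitem{FPS} J. Fox, J. Pach and A. Suk, \emph{Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension}, Discrete Comput. Geom. 61 (2019), 809--829.

\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, \emph{Is it easy to regularize a hypergraph with easy links?}, arXiv:2506.15582.

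\bibitem{Ha} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995), 217--232.

\bibitem{HP} E. Hrushovski and A. Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{KLLW} P. Keevash, I. Leader, J. Long and A. Z. Wagner, \emph{The extremal number of Venn diagrams}, preprint, 2019.

\bibitem{LS} L. Lov\'asz and B. Szegedy, \emph{Regularity partitions and the topology of graphons}, in: An Irregular Mind, Bolyai Soc. Math. Stud. 21, 2010, 415--446.

\bibitem{Ma} J. Matou\v{s}ek, \emph{Geometric Discrepancy}, Springer, 1999.

\bibitem{Pl} D. Plachky, \emph{Extremal and monogenic additive set functions}, Proc. Amer. Math. Soc. 54 (1976), 193--196.

\bibitem{Si} P. Simon, \emph{A Guide to NIP Theories}, Cambridge University Press, 2015.

\end{thebibliography}

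\end{document}
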